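\documentclass{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\norm}[1]{{\Vert #1 \Vert}}
\newcommand{\dens}{{\rm dens}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A formula for a complete connected economical metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh, Vovk and W\'ojcik obtained a complete connected metric space
with zero-dimensional separable subsets
as an inverse limit of iterated cobweb spaces.
We show that an explicit metric on the set $[0,1]^\N$ gives such a space.
The metric is economical, as theirs is.
The proof uses no inverse limits and no quotient maps.
\end{abstract}

\maketitle

A connected space is called {\bf nonseparably connected}
when none of its separable connected subsets has more than one point.
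The {\bf separablewise component} of a point consists of
all points that share a separable connected subset with it.

Nonseparably connected metric spaces were found by Pol \cite{POL},
by Simon \cite{SIMON}, and by Morayne and W\'ojcik \cite{MW},
who asked for a complete one.
Banakh, Vovk and W\'ojcik answered this question in \cite{BVW1}.
They replace a metric space by a closed part of a large metric graph,
the cobweb, which maps onto the given space
by a monotone hereditarily quotient map.
They repeat this infinitely many times and pass to the inverse limit,
which is connected by a theorem of Puzio \cite{Puzio}.
Their papers \cite{BVW2} and \cite{BVW3} generalize the result,
again by iterating the cobweb.

We give a direct proof of the main theorem of \cite{BVW1},
Theorem~\ref{main} below.
The points of our space are all the sequences of numbers from $[0,1]$.
The metric makes the $n$th coordinate locally constant,
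except at the sequences that read
$$t,\ t,\ 0,\ 1$$
from the $n$th place on, for some $t$.
Any finite sequence can be continued so that its last term begins this pattern,
and this makes the space connected.
The pattern cannot begin at two consecutive places,
so an exceptional coordinate is always a copy of a locally constant one.
This leaves a separable set with only countably many coordinate values.

Several ideas come from \cite{BVW1}:
economical metrics, counting distances by means of a weighted maximum,
and the use of maps that are locally constant at most points
but open at some point of each fiber.
Describing a metric through a sequence of maps into a hedgehog is classical.
The new ingredient is the pattern,
which takes the place of both the cobweb and its iteration.

\subsection*{Economically metrizable spaces}
Write $\dens(A)$ for the least cardinality of a dense subset of $A$.
Following \cite{BVW1}, we call a metric $d$ {\em economical} if
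every infinite subset $A$ of the space satisfies
$$|\{d(x,y)\colon x,y\in A\}|\le\dens(A).$$
The next observation is also theirs.

\begin{proposition}\label{zerodim}
If the metric of a space is economical,
then all its separable subsets are zero-dimensional.
\end{proposition}
\begin{proof}
Only countably many distances occur in a separable subset $A$.
So there are arbitrarily small $r>0$ that do not occur,
and the balls of $A$ with these radii are clopen in $A$.
\end{proof}

\section{Preliminaries: the metric}

\subsection*{The weights}
Let $I=[0,1]$, $\N=\{1,2,\ldots\}$ and $X=I^\N$.
For $x\in X$ and $n\in\N$ put
$$w_n(x)=|x_n-x_{n+1}|+x_{n+2}+(1-x_{n+3}).$$
The function $w_n\colon X\to[0,3]$ is continuous in the product topology.
It vanishes exactly when $(x_n,\ldots,x_{n+3})$ has the form $(t,t,0,1)$.
Moreover,
\begin{equation}\label{sum}
w_n(x)+w_{n+1}(x)\ge(1-x_{n+3})+x_{n+3}=1.
\end{equation}

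\subsection*{The distance}
For $x,y\in X$ put
$$d_n(x,y)=\begin{cases}
|w_n(x)-w_n(y)|&\text{if }x_n=y_n,\\
\,w_n(x)+w_n(y)&\text{if }x_n\ne y_n,
\end{cases}
\qquad
d(x,y)=\max_{n\in\N}\frac{d_n(x,y)}{2^n}.$$
If $e_t$, $t\in I$, are the unit vectors of $\ell_1(I)$, then
$d_n(x,y)=\norm{w_n(x)e_{x_n}-w_n(y)e_{y_n}}$.
So each $d_n$ is a pseudometric.
Since $d_n\le6$, the maximum is attained,
and $d$ is a pseudometric in which a sequence converges to $x$
iff it converges to $x$ in every $d_n$.
The definitions and \eqref{sum} give three rules:
\begin{enumerate}[(a)]
\item $|w_n(x)-w_n(y)|\le d_n(x,y)$,
with equality if $x_n=y_n$ or $w_n(x)=0$;
\item if $d_n(x,y)<w_n(x)$, then $x_n=y_n$;
\item if $w_n(x)=0$, then $x_n=x_{n+1}$ and $w_{n+1}(x)>0$.
\end{enumerate}

They show that $d$ is a metric. Indeed, let $d(x,y)=0$.
If $w_n(x)>0$, then $x_n=y_n$ by (b).
If $w_n(x)=0$, then $w_n(y)=0$ by (a),
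and (c) together with the first case gives $x_n=x_{n+1}=y_{n+1}=y_n$.
From now on $X$ carries the metric $d$.

\begin{lemma}\label{convergence}
Let $x^k\to x$ coordinatewise.
Suppose that for each $n$ with $w_n(x)>0$
we have $x^k_n=x_n$ for all large $k$.
Then $d(x,x^k)\to0$.
\end{lemma}
\begin{proof}
Fix $n$. By (a), $d_n(x,x^k)=|w_n(x)-w_n(x^k)|$ for all large $k$.
This tends to zero because $w_n$ is continuous in the product topology.
\end{proof}

\section{A complete nonseparably connected space}

\begin{lemma}\label{complete}
The metric $d$ is complete.
\end{lemma}
\begin{proof}
Let $(x^k)$ be a Cauchy sequence.
It is Cauchy in each $d_n$,
so by (a) the limits $c_n=\lim_k w_n(x^k)$ exist.

If $c_n>0$, then $d_n(x^k,x^l)<c_n/2<w_n(x^k)$ for all large $k,l$.
By (b), the sequence $(x^k_n)_k$ is eventually constant.
If $c_n=0$, then $c_{n+1}\ge1$ by \eqref{sum},
so $(x^k_{n+1})_k$ is eventually constant.
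In this case $(x^k_n)_k$ converges, because
$|x^k_n-x^k_{n+1}|\le w_n(x^k)\to0$.

Thus $(x^k)$ has a coordinatewise limit $x$, and $w_n(x)=c_n$ for all $n$.
By Lemma~\ref{convergence}, $d(x,x^k)\to0$.
\end{proof}

\begin{lemma}\label{economical}
The metric $d$ is economical.
\end{lemma}
\begin{proof}
Let $A\subset X$ be infinite and let $D$ be dense in $A$ with $|D|=\dens(A)$.
Then $D$ is infinite, so the set $T=\{y_n\colon y\in D,\ n\in\N\}$
satisfies $|T|\le\dens(A)$.

Let $x\in A$ and $n\in\N$.
If $w_n(x)>0$, some $y\in D$ satisfies $d_n(x,y)<w_n(x)$,
and $x_n=y_n\in T$ by (b).
If $w_n(x)=0$, then $x_n=x_{n+1}\in T$ by (c) and the first case.
Hence $A\subset T^\N$.

Each distance in $A$ has the form $2^{-n}d_n(x,y)$.
This number is determined by $n$ and the eight elements
$x_n,\ldots,x_{n+3},y_n,\ldots,y_{n+3}$ of $T$.
So there are at most $|\N\times T^8|\le\dens(A)$ such distances.
\end{proof}

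For a finite sequence $s$ in $I$, the {\em cylinder} $[s]$
is the set of all $x\in X$ that begin with $s$.
The empty sequence gives the cylinder $X$.

\begin{lemma}\label{connected}
Every cylinder is connected.
\end{lemma}
\begin{proof}
Suppose that a cylinder $C$ is the union of
disjoint nonempty relatively open sets $U$ and $V$.
Call a cylinder contained in $C$ {\em split} if it meets both $U$ and $V$.
In particular, $C$ is split.

We claim that if $[s]$ is split, then so is $[s,t]$ for some $t\in I$.
Otherwise $I$ is the union of the disjoint nonempty sets
$$I_U=\{t\colon[s,t]\subset U\},\qquad I_V=\{t\colon[s,t]\subset V\}.$$
Let $s=(s_1,\ldots,s_{n-1})$, fix $t\in I_U$, and for $u\in I$ put
$$z(u)=(s_1,\ldots,s_{n-1},u,t,0,1,1,1,\ldots)\in[s,u].$$
Only the $n$th coordinate depends on $u$, and $w_n(z(t))=0$.
By Lemma~\ref{convergence}, $z(u)\to z(t)\in U$ as $u\to t$.
So for $u$ near $t$ the cylinder $[s,u]$ meets $U$, and hence $u\in I_U$.
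Thus $I_U$ is open, and by symmetry so is $I_V$.
This is impossible because $I$ is connected, and the claim follows.

Applying the claim repeatedly, we find $x\in C$
such that $[x_1,\ldots,x_k]$ is split for all large $k$.
Say $x\in U$, and for these $k$ choose $y^k\in V\cap[x_1,\ldots,x_k]$.
By Lemma~\ref{convergence}, $y^k\to x$,
although $U$ is open in $C$ and contains no $y^k$.
This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
The space $([0,1]^\N,d)$ is a complete connected economical metric space.
\end{theorem}
\begin{proof}
Combine Lemmas \ref{complete}, \ref{economical} and \ref{connected}.
\end{proof}

\begin{corollary}
All separable subsets of the complete connected metric space $([0,1]^\N,d)$
are zero-dimensional. In particular, it is nonseparably connected.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{zerodim}, and recall that
a connected zero-dimensional metric space has at most one point.
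\end{proof}

\section{Appendix: prescribed quotients}

The proof of the main theorem is finished.
The construction in \cite{BVW1} can be started from spaces other than the interval,
and we show here that weights offer the same freedom.
A map $f$ is {\em monotone} if its fibers are connected.
It is {\em hereditarily quotient} if, for every point $a$ of the target,
it sends each open set containing $f^{-1}(a)$ onto a neighborhood of $a$.
This is certainly the case if for every $a$
the map $f$ has a right inverse that is continuous at $a$.

\subsection*{Other factors}
The following is the connected metric case of a theorem from \cite{BVW2}.

\begin{proposition}
Every connected metric space $(K,\rho)$ is the image of
a complete connected economical metric space
under a continuous monotone hereditarily quotient map.
\end{proposition}
\begin{proof}
We may assume that $K$ has two distinct points, which we name $0$ and $1$.
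Replace $\rho$ by $\min\{1,\rho/\rho(0,1)\}$, and for $x\in K^\N$ put
$$w_n(x)=\rho(x_n,x_{n+1})+\rho(x_{n+2},0)+\rho(x_{n+3},1).$$
Then \eqref{sum} holds by the triangle inequality.
We have used neither the compactness nor the completeness of $I$,
so Lemmas \ref{convergence}--\ref{connected} hold for $K^\N$ with the same proofs.

The map $x\mapsto x_1$ is continuous, because the proof of Lemma~\ref{complete}
shows that a $d$-limit is also a coordinatewise limit.
Its fibers are cylinders, so it is monotone.
For each $t\in K$, its right inverse $u\mapsto(u,t,0,1,1,\ldots)$
is continuous at $t$ by Lemma~\ref{convergence}.
\end{proof}

\subsection*{Prescribed separablewise components}
A single weight gives the other result announced in the abstract of \cite{BVW1}.
The space below is a variant of the cobweb
and of the earlier example in \cite{BVW0}.

\begin{proposition}
Let $(M,\rho)$ be a nonempty metric space with $\rho\le1$.
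There are a complete metric space $Z$, connected exactly when $M$ is,
and a non-expanding monotone hereditarily quotient surjection $f\colon Z\to M$
whose fibers are the separablewise components of $Z$.
The distance between $f^{-1}(a)$ and $f^{-1}(a')$ is $\rho(a,a')$.
\end{proposition}
\begin{proof}
The hedgehog $H=\{te_b\colon t\in I,\ b\in M\}$
is closed in $\ell_1(M)$ and arcwise connected.
Let $Z=M\times H$ and $f(a,h)=a$.
Put $w(a,te_b)=\min\{1,\,1-t+\rho(a,b)\}$,
which does not depend on $b$ when $t=0$.
For $z=(a,h)$ and $z'=(a',h')$ let
$$\delta(z,z')=\max\big\{\norm{h-h'},\ \norm{w(z)e_a-w(z')e_{a'}}\big\}.$$
Since $w(a,\cdot)$ is non-expanding on $H$, each fiber is isometric to $H$.

We check that $\rho(a,a')\le\delta(z,z')$,
which also shows that $\delta$ is a metric.
We may assume that $a\ne a'$ and $\delta(z,z')<1$.
Write $h=te_b$ and $h'=t'e_{b'}$.
From $w(z)+w(z')<1$ we get $t+t'>1$, and then $\norm{h-h'}<1$ forces $b=b'$.
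Hence
$$\rho(a,a')\le\rho(a,b)+\rho(a',b)\le w(z)+w(z')\le\delta(z,z').$$
On the other hand, $\delta((a,e_a),(a',e_a))=\rho(a,a')$.
This gives the distance between the fibers.
It also shows that the right inverse $a'\mapsto(a',e_a)$ is continuous at $a$,
so $f$ is hereditarily quotient.
A clopen subset of $Z$ is a union of fibers, so its image is clopen.
Together with the continuity of $f$,
this shows that $Z$ is connected iff $M$ is.

Let $z_k=(a_k,h_k)$ be a Cauchy sequence.
Then $h_k\to h$ and $w(z_k)\to c$ for some $h\in H$ and $c\ge0$.
If $c>0$, the sequence eventually stays in one fiber, and so it converges.
If $c=0$, then $\norm{h}=1$, so $h=e_b$ for some $b$, and
$\delta(z_k,(b,e_b))=\max\{\norm{h_k-e_b},w(z_k)\}\to0$.

Finally, $f$ is constant on the ball of radius $w(z)$ about $z$,
and the zeros of $w$ are the points $(a,e_a)$, which are at mutual distance $2$.
So a separable set has a countable image,
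and a separable connected set lies in one fiber.
The fibers are arcwise connected, so they are the separablewise components.
\end{proof}

\subsection*{Further developments}
The cobweb also handles nonmetrizable targets:
first countable spaces in \cite{BVW1} and \cite{BVW2},
and sequential spaces, functorially, in \cite{BVW3}.
These extensions are not needed for Theorem~\ref{main},
and we have not reproved them.

\end{document}
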